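\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\oX}{{\overline X}}
\newcommand{\oZ}{{\overline Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\1}[1]{\mathbf 1_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[A Markov process seen from its supremum]{A Markov process on the real line seen from its supremum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engelke and Ivanovs described a two-sided L\'evy process seen from its supremum in terms of two independent conditioned processes. We prove their identity for every Hunt process, every excessive measure and every Borel height function. Given the state in which the supremum is first attained, the past and the future are independent, and they are distributed as the post-supremum parts of the two halves of the process. The future is also a limit of elementary conditionings. Conversely, a c\`adl\`ag strong Markov process that splits in this way for all continuous heights must be a Hunt process. For L\'evy processes all restrictions on the paths and killing rates are removed, and the constant is given by a single integral. We deduce mixed moving maxima representations for systems of Markov additive particles.
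\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a L\'evy process whose Laplace exponent $\psi$ is finite at some $\nu\in\R$, and let $L^\nu$ be an independent L\'evy process with exponent $\psi(\nu+\cdot)-\psi(\nu)$. Kill $L$ at rate $q$ and $L^\nu$ at rate $p$, and join them into one path:
\begin{equation}\label{eq:Z}
Z(t)=L(t)\quad(t\ge0),\qquad Z(t)=-L^\nu((-t)-)\quad(t<0).
\end{equation}
Engelke and Ivanovs~\cite[Thm.~1, Cor.~1]{EI} showed that the supremum $\oZ$ and its time $T$ satisfy
\begin{equation}\label{eq:EI}
\begin{split}
&\p\bigl(Z(T+\cdot)-\oZ\in B,\ T\in\D t,\ \oZ\in\D x\bigr)\\
&\qquad=Ce^{-\nu x+\lambda t}\,\p\bigl(Y\in B,\ -Y(-t)\in\D x\bigr)\,\D t,
\end{split}
\end{equation}
where $\lambda=\psi(\nu)+p-q$. The process $Y$ is made of the post-supremum parts of the two halves of $Z$, and $C$ is expressed through ladder exponents. They assume that $L$ is neither compound Poisson nor monotone, and that either $p,q>0$ or $p=q=\psi(\nu)=0<\nu$.

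In this paper we determine the Markov processes for which such a description holds. We replace $L$ by a Hunt process on a Polish space, the weight $e^{-\nu x}\D x$ by an arbitrary excessive measure, and the position by an arbitrary Borel function of the state. Theorem~\ref{thm:main} shows that the identity survives once we condition on a single variable, the state in which the supremum is first attained. The path may jump at the supremum, have several maximisers, or be born or killed there. We need neither a strong Markov dual nor any regularity or density assumption. Theorem~\ref{thm:converse} shows that no other c\`adl\`ag strong Markov process splits in this way for all heights. Behind the identity lies a factorisation of the intensity of all local maxima, Theorem~\ref{thm:local}.

For L\'evy processes we obtain~\eqref{eq:EI} whenever the supremum is finite, apart from the trivial case $L\equiv0$ without killing on one side. This includes the compound Poisson case anticipated in~\cite[Rem.~1]{EI}.

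The motivation in~\cite{EI} comes from stationary particle systems and max-stable processes; see~\cite{EK} for L\'evy particles with birth and death. It is now known in great generality that a dissipative max-stable process has a mixed moving maxima representation, with a spectral function obtained by reweighting and recentring~\cite{DK,PS}. That theory does not describe the structure of the spectral function. For Markov additive particles with an arbitrary modulator we show that it consists of two conditionally independent post-supremum processes.

Decompositions at an extremum go back to Williams~\cite{W}. Millar~\cite{Mi} proved, for general strong Markov processes and continuous heights, that the post-minimum process is independent of the past given its initial state and the value of the minimum. Descriptions of both parts are available for particular classes: diffusions~\cite{F}, L\'evy processes~\cite{C}, and Markov additive processes with finitely many phases~\cite{I}. Our rule for selecting the state at the supremum is the one used for the phase in~\cite{I}. Kyprianou, Motala and Rivero~\cite{KMR} treat general modulators under assumptions of duality, regularity, recurrence and absolute continuity. The papers~\cite{F,KMR} use Maisonneuve's exit systems~\cite{Ma}, which are combined with stationary measures in, for example,~\cite{FG}.

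Section~\ref{sec:main} contains the results and examples, and Section~\ref{sec:proofs} the proofs. In place of exit systems we use a covering argument along stopping times, in the spirit of the differentiation theorem of Airault and F\"ollmer~\cite{AF}. It handles only the future. The past is then recovered from stationarity and the classical device of an exponential horizon. Section~\ref{sec:cond} discusses the conditioned processes and the limits of our description.

\section{Main results}\label{sec:main}
\subsection{A Markov process and its height}\label{sec:markov}
Let $E_\partial=E\cup\{\partial\}$ be a Polish space with a cemetery point $\partial$. Let $\mathcal D$ be the set of c\`adl\`ag paths $w:[0,\infty)\to E_\partial$, and put $w(0-)=w(0)$ and $\theta_tw=w(t+\cdot)$. We consider a process $X$ with paths in $\mathcal D$ that is strong Markov in its usual augmented filtration. Its laws $\p_x$ are Borel in $x$ and satisfy $\p_x(X(0)=x)=1$, and it stays at $\partial$ as soon as it or its left limit is there. It is a \emph{Hunt process} if it is also quasi-left-continuous, that is, if it a.s.\ does not jump at any predictable time. All Feller processes are Hunt processes.

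A \emph{height function} is a Borel map $f:E_\partial\to[-\infty,\infty)$ with $f(\partial)=-\infty$. For a path $w$ define
\[
\xi(t)=\begin{cases}w(t-)&\text{if }f(w(t-))\ge f(w(t)),\\ w(t)&\text{otherwise,}\end{cases}
\qquad h(t)=f(\xi(t)),\qquad \overline w=\sup_th(t).
\]
We say that $w$ \emph{attains its supremum} if $\overline w>-\infty$ and $h$ has a first maximiser. This time is denoted by $T$, and $\xi=\xi(T)$ is the \emph{peak state}. Events involving $T$ or $\xi$ are understood to require that $T$ exists. Suprema of Borel processes and d\'ebuts of Borel sets are universally measurable, and $T$ is the d\'ebut of $\{h\ge\overline w\}$. So these objects are universally measurable, and this is what `measurable' means below.

We give $\mathcal D$ the topology of convergence in Lebesgue measure on bounded intervals~\cite{MZ}. It is metrisable and weaker than the Skorokhod topology. Hence it is separable, it has the same Borel sets, and finite measures on it are tight. The map $t\mapsto\theta_tw$ is continuous in this topology. Define the \emph{conditioned process} by the weak limit
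\begin{equation}\label{eq:limit}
\p_x^\downarrow=\lim_{\ep\downarrow0}\p_x\bigl(\,\cdot\mid\oX<f(x)+\ep\bigr)
\end{equation}
at those $x$ for which the conditioning events have positive probability and the limit exists. Elsewhere put $\p_x^\downarrow=\p_x$.

\subsection{The process on the real line}\label{sec:Q}
Let $(P_t)$ be the semigroup of $X$ on $E$. Let $m$ be an \emph{excessive measure}, that is, a $\sigma$-finite measure with $mP_t\le m$ for all $t$. We use the following facts about its Kuznetsov measure $\Q$, see~\cite[Thms.~2.4 and~2.13]{G}.

The measure $\Q$ is $\sigma$-finite and invariant under time shifts. It is carried by paths $Z:\R\to E_\partial$ that lie in $E$ on an interval $(\alpha,\beta)$, equal $\partial$ off $[\alpha,\beta)$, and are c\`adl\`ag on $(\alpha,\infty)$. For each $t$ we have $\Q(Z(t)\in\D z)=m(\D z)$ on $E$. On $\{Z(t)\in E\}$, given the past, $Z(t+\cdot)$ has law $\p_{Z(t)}$.

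There is a shift-invariant event of \emph{regular births}, which carries the part of $\Q$ coming from the potential part of $m$. On this event $Z(\alpha)=Z(\alpha+)\in E$, and given $(\alpha,Z(\alpha))$ the path $Z(\alpha+\cdot)$ has law $\p_{Z(\alpha)}$. Otherwise $Z(\alpha)=\partial$, and always $Z(\alpha-)=\partial$. If $m=\int_0^\infty m_0P_t\,\D t$ is a potential, then $\Q$ is obtained by starting $X$ from $m_0$ at a Lebesgue distributed time, and all births are regular.

Given $Z(0)=z\in E$, the two halves of $Z$ are independent. The right half is $X$ started in $z$, and the left half is the dual process. This is the general form of~\eqref{eq:Z}. We define $\xi(t)$, $h(t)$, $T$ and $\xi$ for $Z$ as above, and let $T^-$ be the first maximiser of $h$ on $(-\infty,0]$. The past and the future seen from $t$ are
\[
Z_t^-=(Z(t+s))_{s<0},\qquad Z_t^+=(Z(t+s))_{s\ge0}.
\]
Both take values in standard Borel spaces.

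\subsection{The identity and its range of validity}
\begin{theorem}\label{thm:main}
Let $X$ be a Hunt process, $f$ a height function and $m$ an excessive measure.
\begin{itemize}
\item[(a)] For any initial law, a.s.\ on the event that $X$ attains its supremum, the limit~\eqref{eq:limit} exists at $x=\xi$. Moreover, $\p_\xi^\downarrow$ is the conditional law of $\theta_TX$ given $T$, $\xi$ and $(X(s))_{s<T}$.
\item[(b)] There is a probability kernel $\hat\p_x^\downarrow$ such that, under $\Q$ and on the event that $T^-$ exists, $\hat\p^\downarrow_{\xi(T^-)}$ is the conditional law of $Z^-_{T^-}$ given $T^-$, $\xi(T^-)$ and the path on $[T^-,0]$.
\item[(c)] Let $Y_x$ be a process whose restrictions to $(-\infty,0)$ and $[0,\infty)$ are independent, with laws $\hat\p_x^\downarrow$ and $\p_x^\downarrow$. There is a $\sigma$-finite measure $\mu$ on $E$ such that
\begin{equation}\label{eq:main}
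\Q\bigl(Z(T+\cdot)\in B,\ T\in\D t,\ \xi\in\D x\bigr)=\p(Y_x\in B)\,\D t\,\mu(\D x).
\end{equation}
\end{itemize}
\end{theorem}

Parts (a) and (b) identify the two halves of $Y_x$ as the post-supremum parts of the two halves of $Z$, given the peak state $x$. Part (b) determines $\hat\p_x^\downarrow$ for $\mu$-a.e.\ $x$, because $T^-=T$ when $T<0$. Conditioning~\eqref{eq:main} on $Z(0)=z\in E$ gives the counterpart of~\eqref{eq:EI}:
\begin{equation}\label{eq:pinned}
\begin{split}
&m(\D z)\,\Q\bigl(Z(T+\cdot)\in B,\ T\in\D t,\ \xi\in\D x\mid Z(0)=z\bigr)\\
&\qquad=\mu(\D x)\,\p\bigl(Y_x\in B,\ Y_x(-t)\in\D z\bigr)\,\D t.
\end{split}
\end{equation}
If $m$ is the potential of $m_0$, the description of $\Q$ shows that
\begin{equation}\label{eq:potential}
\mu=\p_{m_0}(\xi\in\cdot\,).
\end{equation}

The only hypothesis of Theorem~\ref{thm:main} is quasi-left-continuity, and it is necessary.

\begin{theorem}\label{thm:converse}
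Let $X$ be a strong Markov process as in Section~\ref{sec:markov}. Suppose that for every continuous $f:E\to\R$ there is a kernel $R$ such that, for every starting point, $R_\xi$ is the conditional law of $\theta_TX$ given $\xi$. Then $X$ is a Hunt process. Thus Theorem~\ref{thm:main} holds for all heights if and only if $X$ is a Hunt process.
\end{theorem}

To describe $\mu$ in general we look at all local maxima. Put
\[
\rho(t)=\inf\{s>0:h(t+s)>h(t)\},\qquad \hat\rho(t)=\inf\{s>0:h(t-s)\ge h(t)\}.
\]
These are functions of $(\xi(t),Z_t^+)$ and $(\xi(t),Z^-_t)$ respectively. Call $t$ a \emph{peak} if both are positive. There are countably many peaks, since each is the first maximiser of $h$ on an interval with rational endpoints. Note that $T=t$ if and only if $\rho(t)=\hat\rho(t)=\infty$.

\begin{theorem}\label{thm:local}
In the setting of Theorem~\ref{thm:main} there are a $\sigma$-finite measure $\ell$ on $E$, kernels $n_x$ and $\hat n_x$, and a function $d\ge0$, with
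\[
n_x(1-e^{-\rho})+d(x)=\hat n_x(1-e^{-\hat\rho})=1\qquad\text{for $\ell$-a.e.\ }x,
\]
such that for all measurable $\Phi\ge0$
\begin{equation}\label{eq:local}
\Q\sum_{t\ \mathrm{peak}}\Phi(t,\xi(t),Z_t^-,Z_t^+)=\int\Phi(t,x,v,w)\,\D t\,\ell(\D x)\,\hat n_x(\D v)\,n_x(\D w),
\end{equation}
and
\begin{equation}\label{eq:boundary}
\Q\bigl(Z(0)\in\D x,\ Z_0^-\in\D v,\ \hat\rho(0)>0\bigr)=d(x)\,\ell(\D x)\,\hat n_x(\D v).
\end{equation}
The objects in Theorem~\ref{thm:main} satisfy
\begin{equation}\label{eq:mu}
\mu(\D x)=n_x(\rho=\infty)\,\hat n_x(\hat\rho=\infty)\,\ell(\D x),
\end{equation}
and $\p_x^\downarrow=n_x(\,\cdot\mid\rho=\infty)$, $\hat\p_x^\downarrow=\hat n_x(\,\cdot\mid\hat\rho=\infty)$ for $\mu$-a.e.\ $x$.
\end{theorem}

Formula~\eqref{eq:mu} corresponds to the product of two ladder exponents in~\cite[Cor.~1]{EI}. Restricting~\eqref{eq:local} to $\{\hat\rho>t-a,\ \rho>b-t\}$ describes the path at its first maximiser $t$ inside a window $(a,b)$. This is the analogue for Hunt processes of Chaumont's formula~\cite[Thm.~5]{C}.

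\subsection{Examples}
\subsubsection{Markov additive processes}\label{sec:MAP}
Let $E=\R^k\times\mathcal J$, and let $X$ be a Hunt process whose laws commute with translations of the first component. Take $f(y,j)=y_1$, and suppose that $m(\D y,\D j)=e^{-\langle\nu,y\rangle}\D y\,\pi(\D j)$ is excessive. Nothing further is required of the modulator.

\begin{corollary}\label{cor:MAP}
There is a $\sigma$-finite measure $c$ on $\mathcal J$ such that $\mu(\D y,\D j)=e^{-\langle\nu,y\rangle}\D y\,c(\D j)$. The kernels can be chosen so that $Y_{(y,j)}$ is $Y_{(0,j)}$ translated by $y$.
\end{corollary}

\subsubsection{L\'evy processes}
Let $Z$ be given by~\eqref{eq:Z}, and let $T^+$ and $T^-$ be its first maximisers on $[0,\infty)$ and $(-\infty,0]$. Define
\[
Y(s)=Z(T^++s)-h(T^+)\quad(s\ge0),\qquad Y(s)=Z(T^-+s)-h(T^-)\quad(s<0).
\]

\begin{corollary}\label{cor:levy}
Let $L$ be any L\'evy process with $\psi(\nu)<\infty$, and let $p,q\ge0$. Assume that $q>0$ or $L$ drifts to $-\infty$, and that $p>0$ or $L^\nu$ drifts to $+\infty$. Then~\eqref{eq:EI} holds with $T$ the first time of the supremum and
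\begin{equation}\label{eq:C}
C=\exp\int_0^\infty\Bigl(e^{-t}-e^{-qt}\,\p(L(t)>0)-e^{-pt}\,\p(L^\nu(t)\le0)\Bigr)\frac{\D t}t\in(0,\infty),
\end{equation}
where the probabilities refer to the processes without killing.
\end{corollary}

If the assumption fails and $L\not\equiv0$, then $\oZ=\infty$ a.s., so this is the full range of the identity. In the cases treated in~\cite{EI} the two constants agree, since~\eqref{eq:EI} determines $C$.

Take $p=q=0$. For $L(t)=B(t)-t/2$ and $\nu=1$, the integral equals $\e\log\mathbf e-\e\log(4N^2)$, with $\mathbf e$ standard exponential and $N$ standard normal. This gives $C=1/2$, as in~\cite{EI}. Next let $L$ jump by $+1$ at rate $a>0$ and by $-1$ at rate $b>a$, with $e^\nu=b/a$. Upward jumps into $\D x$ have intensity $be^{-\nu x}\D x$. The past stays below $x$, and the future does not exceed $x$, with probability $1-a/b$ each. Hence $C=(b-a)^2/b$.

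\subsubsection{A process that is not quasi-left-continuous}
Consider deterministic motion along the two planar curves
\[
w_1(t)=\begin{cases}(t,t),&t<0,\\(t,-1-t),&t\ge0,\end{cases}\qquad
w_2(t)=\begin{cases}(t,t-2),&t<0,\\(t,-t),&t\ge0,\end{cases}
\]
with $(0,-2)$ added as a trap. This process is strong Markov. Let $f$ be the second coordinate and $m$ the sum of the two occupation measures. Both curves have peak state $(0,0)$, yet the past determines the future. So without quasi-left-continuity~\eqref{eq:main} can fail for every choice of kernels.

\subsection{Particle systems and mixed moving maxima}
Let $X$ be a Hunt process and $\Psi$ a Poisson point process with intensity $\Q$. This is the stationary system of independent particles with motion $X$ and density $m$, births and deaths included.

\begin{theorem}\label{thm:particles}
Let $\{(T_i,Y_i)\}$ be a Poisson point process with intensity $\D t\int\mu(\D x)\,\p(Y_x\in\cdot\,)$. The particles of $\Psi$ that attain their supremum have the same joint law as $\{Y_i(\cdot-T_i)\}$.

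Suppose further that we are in the setting of Section~\ref{sec:MAP}, with $k=1$, $\nu>0$ and $\pi$ a probability measure, and that $\Q$-a.e.\ path attains its supremum. Then the max-stable process $\eta(t)=\sup_{Z\in\Psi}f(Z(t))$ satisfies
\[
\eta\stackrel d=\sup_i\,\bigl(V_i+F_i(\cdot-T_i)\bigr),
\]
where $\{(F_i,T_i,V_i)\}$ is a Poisson point process with intensity
\[
\int c(\D j)\,\p\bigl(f(Y_{(0,j)})\in\D F\bigr)\,\D t\,e^{-\nu v}\D v.
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:main}, the map $(t,w)\mapsto w(\cdot-t)$ sends the first intensity to the restriction of $\Q$ to the paths attaining their supremum. The mapping theorem for Poisson processes gives the first claim. For the second, insert Corollary~\ref{cor:MAP}, apply $f$ and take pointwise suprema.
\end{proof}

\section{Proofs}\label{sec:proofs}
\subsection{Splitting by differentiation}
Let $X$ be a Hunt process, and write $\p$ for its law under a fixed initial distribution. Let $\mathcal H$ be a countable convergence-determining family of continuous functions $G:\mathcal D\to[0,1]$, closed under $G\mapsto1-G$.

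Let $k_tX$ equal $X$ before time $t$ and $\partial$ from time $t$ on. Then
\[
\Gamma(t)=(t,k_tX)
\]
is a \emph{continuous} adapted process in $[0,\infty)\times\mathcal D$. For $\gamma=(t,w)$ put $\chi(\gamma)=w(t-)$. Call $\gamma$ a \emph{record} if $t>0$ and $h(s)<f(w(t-))$ for all $s<t$. Along the times at which $\Gamma$ is a record, $f(X(t-))$ is finite and strictly increasing.

Let $A$ be the event that the supremum is attained with $T>0$ and $\xi=X(T-)$. It occurs if and only if there is a $t$ such that $\Gamma(t)$ is a record and $f(X(t-))=\oX$, and then $t=T$. Let $\Lambda$ be the law of $\Gamma(T)$ on $A$.

\begin{lemma}\label{lem:cover}
Let $G\in\mathcal H$, $b\in\R$, and let $B$ be a measurable set of records. Suppose that for each $\gamma\in B$, with $x=\chi(\gamma)$,
\begin{equation}\label{eq:hyp}
\e_x\bigl[G(X)-b;\ \oX<f(x)+\ep\bigr]\ge0
\end{equation}
for arbitrarily small rational $\ep>0$. Then $\e[G(\theta_TX)-b;\ A,\ \Gamma(T)\in B]\ge0$.
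\end{lemma}

\begin{proof}
For $\gamma\in B$ let $\ep_n(\gamma)$ be the first rational in $(0,1/n)$, in a fixed enumeration, that satisfies~\eqref{eq:hyp}. By tightness and Lusin's theorem there is a compact $K\subset B$, with $\Lambda(B\setminus K)$ arbitrarily small, on which $f\circ\chi$ and all the $\ep_n$ are continuous. It suffices to prove the claim with $K$ in place of $B$.

Fix $n$. Put $c_0=-\infty$ and, for $i\ge1$,
\[
\sigma_i=\inf\{t:\Gamma(t)\in K,\ f(X(t-))\ge c_{i-1}\},\qquad c_i=f(X(\sigma_i-))+\ep_n(\Gamma(\sigma_i)),
\]
with $c_i=\infty$ if $\sigma_i=\infty$. The set of times under the infimum is compact, because $\Gamma$ is continuous and $f\circ\chi$ is continuous on $K$. For $i\ge2$ it lies to the right of $\sigma_{i-1}$, because heights increase along records. By induction, $\sigma_i$ is therefore the d\'ebut of a predictable set that contains its graph, and so it is predictable~\cite[Prop.~I.2.13]{JS}. Quasi-left-continuity gives $X(\sigma_i)=X(\sigma_i-)$ a.s.\ on $\{\sigma_i<\infty\}$. On $K$ the function $f\circ\chi$ is bounded and $\ep_n$ is bounded away from $0$, so $\sigma_i=\infty$ for all $i$ beyond a deterministic bound.

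Let $W_i=\{\sigma_i<\infty,\ \oX<c_i\}$. Since $\sigma_i$ is a record time without a jump, $\oX$ is also the supremum of $\theta_{\sigma_i}X$. The strong Markov property and~\eqref{eq:hyp} yield
\[
\e[G(\theta_{\sigma_i}X)-b;\ W_i]\ge0.
\]
On $W_i$ we have $\sigma_{i+1}=\infty$, so these events are disjoint. Let $U_n$ be their union, and put $\tau_n=\sigma_i$ on $W_i$. Summing over $i$, we obtain
\begin{equation}\label{eq:sum}
\e[G(\theta_{\tau_n}X)-b;\ U_n]\ge0.
\end{equation}

It remains to let $n\to\infty$. Write $A_K=A\cap\{\Gamma(T)\in K\}$. On $A_K$ we have $\sigma_1<\infty$; let $i$ be the last index with $\sigma_i<\infty$. If $\oX\ge c_i$, then $\sigma_{i+1}\le T$, which is impossible. Hence $A_K\subset U_n$ for every $n$.

Conversely, suppose that $U_n$ occurs for infinitely many $n$. Along these $n$ we have $\Gamma(\tau_n)\in K$ and $\oX-1/n<f(X(\tau_n-))\le\oX$. The times $\tau_n$ are bounded, and by continuity each of their limit points $t$ satisfies $\Gamma(t)\in K$ and $f(X(t-))=\oX$. So $A_K$ occurs and $t=T$.

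Thus $\mathbf 1_{U_n}\to\mathbf 1_{A_K}$, and $\tau_n\to T$ on $A_K$. As $t\mapsto G(\theta_tX)$ is bounded and continuous, the claim follows from~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix $G\in\mathcal H$ and put $r_\ep(x)=\e_x[G(X)\mid\oX<f(x)+\ep]$. Since $\mathcal H$ is countable and convergence-determining, it suffices to show that, a.s.\ when the supremum is attained, $r_\ep(\xi)$ is well defined and
\begin{equation}\label{eq:goal}
\lim_{\ep\downarrow0}r_\ep(\xi)=\e[G(\theta_TX)\mid T,\xi,k_TX].
\end{equation}

First consider the event $A$, which is determined by the conditioning variables. There $\xi=\chi(\Gamma(T))$, so the right side of~\eqref{eq:goal} equals $g(\Gamma(T))$ for some measurable $g$.

If a conditioning event at $x$ is null, then so are those with smaller $\ep$, and~\eqref{eq:hyp} holds with $b=2$. By Lemma~\ref{lem:cover} the corresponding records form a $\Lambda$-null set, which we discard. The function $r_\ep(x)$ is left-continuous in $\ep$, so its upper limit may be taken along rationals. For rational $b$ the lemma then applies to the set
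\[
B=\bigl\{\gamma\text{ a record}:\ g(\gamma)<b<\limsup_{\ep\downarrow0}r_\ep(\chi(\gamma))\bigr\}.
\]
It gives $\int_B(g-b)\,\D\Lambda\ge0$, whence $\Lambda(B)=0$. So $\limsup r_\ep(\xi)\le g(\Gamma(T))$ a.s.\ on $A$. The same bound for $1-G$ proves~\eqref{eq:goal} on $A$.

If the supremum is attained and $A$ fails, then $\xi=X(T)$, and either $T=0$ or $X$ jumps at $T$. Enumerate $0$ and the jump times by stopping times $\tau$ with disjoint graphs. For each of them, the part of this event on which $T=\tau$ is the intersection of an event determined by the path up to $\tau$ with the event that $\theta_\tau X$ has supremum $f(X(\tau))$. By the strong Markov property at $\tau$, on this part $\p_\xi(\oX=f(\xi))>0$ a.s., and the conditional law of $\theta_TX$ is $\p_\xi(\,\cdot\mid\oX=f(\xi))$. The events in~\eqref{eq:limit} decrease to $\{\oX=f(x)\}$, so~\eqref{eq:goal} holds here too.
\end{proof}

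\subsection{Local maxima and stationarity}
Write $H_t=(t,\xi(t),Z_t^-)$. Define a measure $M$ on quintuples $(t,x,v,w,s)$ by
\begin{equation}\label{eq:M}
M(\Phi)=\Q\Bigl[\sum_{t\ \mathrm{peak}}\int_0^{\rho(t)}e^{-s}\Phi(H_t,Z_t^+,s)\,\D s+\int_\R\1{\hat\rho(t)>0}\Phi(H_t,Z^+_t,0)\,\D t\Bigr].
\end{equation}
It counts the maximisers of windows that end at time $t+s$. The second term accounts for a maximum at the right endpoint.

\begin{lemma}\label{lem:kernel}
There is a probability kernel $N_x(\D w,\D s)$ such that, for all measurable $\Phi,G\ge0$,
\begin{equation}\label{eq:N}
M\bigl(\Phi(t,x,v)\,G(w,s)\bigr)=M\bigl(\Phi(t,x,v)\,N_x(G)\bigr).
\end{equation}
Moreover, for all measurable $\Phi,G\ge0$,
\begin{equation}\label{eq:future}
\Q\bigl[\Phi(H_T)\,G(Z_T^+)\bigr]=\Q\bigl[\Phi(H_T)\,\p^\downarrow_\xi(G)\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf e$ be an independent standard exponential time. The pair $\tilde X(t)=(X(t),\1{t\ge\mathbf e})$ is a Hunt process on $E_\partial\times\{0,1\}$, to which we add a new cemetery that is never visited. Give the state $(x,0)$ height $f(x)$ and the state $(x,1)$ height $-\infty$. Let $\tilde T\le\mathbf e$ be the time of the supremum of $\tilde X$. The post-supremum path of $\tilde X$ encodes $(\theta_{\tilde T}X,\mathbf e-\tilde T)$. By Theorem~\ref{thm:main}(a), the conditional law of this pair given the pre-supremum data is a kernel evaluated at the peak state $(x,0)$, and this kernel does not depend on the initial law. Call it $N_x$.

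For $t>\alpha$ with $\hat\rho(t)>0$, let $a(t)$ be the first rational, in a fixed enumeration, in the interval $(\alpha\vee(t-\hat\rho(t)),t)$. It is a function of $H_t$, and $Z(a(t))\in E$. By countable additivity we may assume that $\Phi$ vanishes unless $a(t)$ equals a given rational $a$, or that it vanishes unless $t=\alpha$.

In the first case, build $\tilde X$ from $Z(a+\cdot)$, and put $b=a+\mathbf e$ and $\tau=a+\tilde T$. Almost surely $b$ is not a jump time, nor of the form $t+\rho(t)$ with $t$ a peak. So, for $t$ with $a(t)=a$, we have $\tau=t$ exactly when $t=b$ or when $t$ is a peak with $0<b-t<\rho(t)$. As $b$ has density $e^{-(b-a)}$, it follows that
\[
M(\Phi G)=\Q\otimes\p\bigl[e^{\tau-a}\,\Phi(H_\tau)\,G(Z_\tau^+,b-\tau);\ Z(a)\in E\bigr].
\]
The factor $e^{\tau-a}\Phi(H_\tau)$ depends only on $Z$ up to time $a$ and on the pre-supremum data of $\tilde X$. By the Markov property at $a$ and the definition of $N$, we may replace $G$ by $N_{\xi(\tau)}(G)$. This is~\eqref{eq:N}.

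In the second case only regular births contribute. The Markov property at $\alpha$ gives
\[
M(\Phi G)=\Q\bigl[\Phi(H_\alpha)\,\e_{Z(\alpha)}[G(X,\mathbf e);\ \tilde T=0]\bigr].
\]
The inner expectation at $x$ equals $\p_x(\tilde T=0)N_x(G)$, and~\eqref{eq:N} follows again.

For~\eqref{eq:future} use the same partition, with $X$ in place of $\tilde X$. If $\tau$ is the first maximiser of the path started at $a$, then the event $\{a(T)=a\}$ is $\{\hat\rho(\tau)=\infty,\ a(\tau)=a\}$. It is determined by $H_\tau$, and $T=\tau$ on it, so Theorem~\ref{thm:main}(a) applies. On $\{T=\alpha\}$ apply the same result to the path started at $\alpha$.
\end{proof}

\begin{lemma}\label{lem:finite}
The measure $\ell(A)=M(1-e^{-\hat\rho};\ t\in[0,1),\ x\in A)$ on $E$ is $\sigma$-finite.
\end{lemma}

\begin{proof}
For each path, the sum $\sum(1-e^{-\rho(t)})(1-e^{-\hat\rho(t)})$ over the peaks in $[0,1)$ equals
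\[
\iint e^{-(b-a)}\,\#\{t\in[0,1):\ t-\hat\rho(t)<a<t<b<t+\rho(t)\}\,\D a\,\D b.
\]
At most one $t$ is counted, namely the first maximiser on $[a,b]$. The integrand vanishes unless $a<1$ and $b>a\vee0$, so the integral is at most $2$. The second term in~\eqref{eq:M} contributes at most $1$. Hence
\[
\ell(A)\le3\,\Q\bigl(\xi(t)\in A\text{ for some }t\in[0,1]\bigr).
\]

Choose a Borel $\phi:E\to(0,1]$ with $m(\phi)<\infty$, and put $\phi(\partial)=0$. The function $u=\int_0^\infty e^{-t}P_t\phi\,\D t$ is positive on $E$. It therefore suffices to show that the last bound is finite for $A=\{u>\delta\}$, $\delta>0$.

If $X(t-)\in A$ for some $t\le r$, then a.s.\ $X(t)\in A$ for some $t\le r$. This follows from the predictable section theorem and quasi-left-continuity. Also, $u(X(t))$ is a.s.\ right-continuous, since $u$ is $1$-excessive~\cite[Ch.~II]{BG}. Apply these two facts after every rational time and after a regular birth. They show that the event in the bound is contained, up to a null set, in the event that $Z(r)\in A$ for some rational $r\in[-1,2]$.

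For a finite set $F$ of such rationals, the Markov property at the first $r\in F$ with $Z(r)\in A$ gives
\[
e^{-2}\delta\,\Q\bigl(Z(r)\in A\text{ for some }r\in F\bigr)\le\Q\int_{-1}^\infty e^{-t}\phi(Z(t))\,\D t=e\,m(\phi).
\]
Letting $F$ increase completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local} and of Theorem~\ref{thm:main}(b),(c)]
By stationarity, $M$ is invariant under translations of $t$. It is $\sigma$-finite by Lemma~\ref{lem:finite}, because $\hat\rho>0$ $M$-a.e. Hence $M=\D t\otimes M_0$ for a $\sigma$-finite measure $M_0$.

The $(x,v)$-marginal of $(1-e^{-\hat\rho})M_0$ has the $\sigma$-finite $x$-marginal $\ell$. It can therefore be disintegrated as $\ell(\D x)(1-e^{-\hat\rho})\hat n_x(\D v)$, with $\hat n_x(1-e^{-\hat\rho})=1$. By~\eqref{eq:N},
\begin{equation}\label{eq:M0}
M_0=\ell(\D x)\,\hat n_x(\D v)\,N_x(\D w,\D s).
\end{equation}
Define
\[
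d(x)=N_x(s=0),\qquad n_x(\D w)=(1-e^{-\rho})^{-1}N_x(\D w,\ s>0).
\]
This makes sense for $\ell$-a.e.\ $x$, since $s\le\rho$ $M$-a.e. Integrating $\Phi\1{s>0}/(1-e^{-\rho})$ in~\eqref{eq:M} and~\eqref{eq:M0} gives~\eqref{eq:local}. Restricting both to $\{s=0\}$ gives~\eqref{eq:boundary}, because by stationarity $Z$ has $\Q$-a.e.\ no jump at time $0$.

Now define $\mu$ by~\eqref{eq:mu}. It is $\sigma$-finite, as both factors in front of $\ell$ are at most $1$. Put $\hat\p^\downarrow_x=\hat n_x(\,\cdot\mid\hat\rho=\infty)$ wherever $\hat n_x(\hat\rho=\infty)>0$, and define it arbitrarily elsewhere. Restricting~\eqref{eq:local} to $\{\rho=\hat\rho=\infty\}$ yields~\eqref{eq:main}, with $n_x(\,\cdot\mid\rho=\infty)$ as the law of the right half. By~\eqref{eq:future} this law is $\p_x^\downarrow$ for $\mu$-a.e.\ $x$. This proves~(c).

For~(b), note that $T^-=t<0$ if and only if $t$ is a peak, $\hat\rho(t)=\infty$, and $h\le h(t)$ on $(t,0]$. The last condition involves only $(t,\xi(t),Z_t^+)$. So~\eqref{eq:local} shows that on $\{T^-<0\}$, given these variables at $t=T^-$, the past has law $\hat\p^\downarrow_{\xi(T^-)}$. On the remaining event $\{T^-=0\}=\{\hat\rho(0)=\infty\}$, the assertion of~(b) follows from~\eqref{eq:boundary}.
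\end{proof}

\subsection{Additive processes and the constant}
\begin{proof}[Proof of Corollary~\ref{cor:MAP}]
A translation of the first component multiplies $m$ and its potential part by the same constant. It therefore multiplies $\Q$ and $M_0$ by that constant. Centre the paths $v$ and $w$ at the first component $y$ of $x$, and multiply $M_0$ by $e^{\langle\nu,y\rangle}$. The result is $\sigma$-finite and invariant under translations of $y$, so it is the product of Lebesgue measure and a $\sigma$-finite measure. Disintegrating the latter with respect to $j$ gives $\ell=e^{-\langle\nu,y\rangle}\D y\,\ell_0(\D j)$, together with versions of $n$ and $\hat n$ that commute with translations. The kernel $\p^\downarrow$ commutes with translations by~\eqref{eq:limit}. Now use~\eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levy}]
Take $E=\R^2$ and $X(t)=(y+L(t),s+t)$, killed at rate $q$. Let
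\[
f(y,s)=y,\qquad m(\D y,\D s)=e^{-\nu y+\lambda s}\,\D y\,\D s.
\]
By the definition of $L^\nu$ we have $mP_t=e^{-pt}m$, and the dual of $X$ with respect to $m$ is $(y-L^\nu(t),s-t)$ killed at rate $p$. If $p>0$, then $m$ is the potential of $pm$. If $p=0$, there are no births. So under $\Q$, given the value $(y,s)$ at time $0$, the path is $(y+Z(t),s+t)$ with $Z$ as in~\eqref{eq:Z}. By assumption both halves attain their supremum.

Corollary~\ref{cor:MAP} gives $\mu=Cm$ with $0<C<\infty$. It also shows that the centred kernels do not depend on the peak state. By Theorem~\ref{thm:main}(a),(b), the first component of $Y_{(0,0)}$ thus has the law of $Y$. Integrate~\eqref{eq:pinned} against a function $g(z)\ge0$ with $m(g)=1$, and use $\int g(x+(u,-t))\,m(\D x)=e^{\nu u+\lambda t}$. We obtain
\[
\e\,\Phi(Z(T+\cdot)-\oZ,T,\oZ)=C\int_\R\e\bigl[e^{\nu Y(-t)+\lambda t}\,\Phi(Y,t,-Y(-t));\ Y(-t)\ne\partial\bigr]\D t,
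\]
which is~\eqref{eq:EI}.

To compute $C$, suppose first that $p,q>0$. Let $\overline L$ be the supremum of the killed process $L$, first attained at $T^+$. Then~\eqref{eq:potential} gives
\[
C=p\,\e\,e^{\nu\overline L-\lambda T^+}.
\]
We use the Pecherskii--Rogozin identity, which holds for every L\'evy process, see~\cite{PR} and~\cite[\S45]{S}. It states that, for $a,b\ge0$,
\[
\e\,e^{-aT^+-b\overline L}=\exp\int(e^{-at-bx}-1)\,\Pi(\D t,\D x),
\]
where $\Pi(\D t,\D x)=t^{-1}e^{-qt}\,\p(L(t)\in\D x)\,\D t$ on $(0,\infty)^2$. Thus $(T^+,\overline L)$ is distributed as the sum of the points of a Poisson process with intensity $\Pi$.

The measure $e^{\nu x-\lambda t}\Pi(\D t,\D x)$ is the corresponding one for $L^\nu$ and $p$. Both measures integrate $1\wedge(t+x)$, so $e^{\nu x-\lambda t}-1$ is $\Pi$-integrable. Campbell's formula yields
\[
C=p\exp\int_0^\infty\bigl(e^{-pt}\,\p(L^\nu(t)>0)-e^{-qt}\,\p(L(t)>0)\bigr)\frac{\D t}t.
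\]
Since $\log p=\int_0^\infty(e^{-t}-e^{-pt})\,t^{-1}\D t$, this is~\eqref{eq:C}.

In general, replace $(p,q)$ by $(p+r,q+r)$ with $r>0$, which leaves $\lambda$ unchanged. Realise the extra killing at times $\mathbf e/r$ and $\mathbf e'/r$, with $\mathbf e,\mathbf e'$ independent standard exponentials. For small $r$ the new variables $T_r$, $\oZ_r$ and $Y_r|_{[-k,k]}$ coincide with the old ones, a.s. By~\eqref{eq:EI},
\[
\p(|T_r|\le k,\ \oZ_r\le k)=C_r\int_{-k}^k\e\bigl[e^{\nu Y_r(-t)+\lambda t};\ Y_r(-t)\in[-k,0]\bigr]\D t.
\]
The integrand is bounded, and the limit of the left side is positive for large $k$. Hence $C_r\to C$ as $r\downarrow0$. The integrand in~\eqref{eq:C} is monotone in $r$, so~\eqref{eq:C} passes to the limit.
\end{proof}

\subsection{Necessity of quasi-left-continuity}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $K\subset E$ be compact and take $f=-\operatorname{dist}(\cdot,K)$. If $X$ or its left limit visits $K$, then there is a first such time $\tau_K$, and we have $T=\tau_K$ and $\xi\in K$. Starting from $x\in K$ shows that $R_x=\p_x$. So for every starting point $X(\tau_K)=\xi$ a.s.\ on $\{\tau_K<\infty\}$. In other words, on this event,
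\begin{equation}\label{eq:contact}
X(\tau_K)\in K,\quad\text{and $X$ does not jump at $\tau_K$ if }X(\tau_K-)\in K.
\end{equation}

Suppose that, under some initial law, $X$ jumps with positive probability at a predictable time $\sigma$. We may take $\sigma$ bounded. At such a jump $X(\sigma-)\in E$. By Lusin's theorem there is a compact $K\subset E$ on which $x\mapsto\p_x$ is weakly continuous, and for which the event
\[
J=\{X(\sigma-)\in K,\ X(\sigma)\ne X(\sigma-)\}
\]
has positive probability.

Let $\sigma_n$ announce $\sigma$, and put $\tau_n=\sigma_n+\tau_K\circ\theta_{\sigma_n}$. The events $A_n=\{\tau_n<\sigma\}$ decrease to an event $A_\infty$. On $J$ we have $\tau_n\le\sigma$, and equality is excluded by~\eqref{eq:contact} applied after $\sigma_n$. Hence $J\subset A_\infty$ a.s.

On $A_\infty$ the times $\tau_n$ increase to $\sigma$ from below. The states $X(\tau_n)$ lie in $K$, again by~\eqref{eq:contact}, and converge to $X(\sigma-)$. For bounded continuous $g$ on $E_\partial$ and $G$ on $\mathcal D$, the strong Markov property gives
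\[
\e\bigl[g(X(\tau_n))\,G(\theta_{\tau_n}X);\ A_n\bigr]=\e\bigl[g(X(\tau_n))\,\p_{X(\tau_n)}(G);\ A_n\bigr].
\]
Let $n\to\infty$. We find that on $A_\infty$, given $X(\sigma-)$, the path $\theta_\sigma X$ has law $\p_{X(\sigma-)}$. In particular $X(\sigma)=X(\sigma-)$ a.s.\ on $A_\infty$, which contradicts $\p(J)>0$.
\end{proof}

\section{Conditioned processes}\label{sec:cond}
The results give three ways to obtain the halves of $Y_x$.
\begin{enumerate}
\item \emph{Post-supremum processes.} Run one half of $Z$, cut it at the first maximiser and condition on the peak state, as in Theorem~\ref{thm:main}(a),(b).
\item \emph{Excursion measures.} Condition $n_x$ on $\{\rho=\infty\}$ and $\hat n_x$ on $\{\hat\rho=\infty\}$, as in Theorem~\ref{thm:local}.
\item \emph{A barrier just above the starting height.} The right half is the limit~\eqref{eq:limit}. For L\'evy processes this convergence is known from~\cite[Thm.~2]{CD}, in a stronger topology. In general it cannot hold in the Skorokhod topology on $[0,\infty)$: all the conditioned laws start in $x$, whereas $\p_x^\downarrow$ may begin with a jump away from $x$.
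\end{enumerate}

The limit~\eqref{eq:limit} is asserted only for almost every peak state, since at other states the conditioning events may be null. We do not prove a limit formula for the left half. The dual process need not be a Hunt process, and time reversal turns the first maximiser into the last one. Finally, $\mu$ is identified in general by~\eqref{eq:potential} and~\eqref{eq:mu}, while the closed form~\eqref{eq:C} relies on independent increments.

\end{document}
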